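# A short proof that Ricci-pinched locally conformally flat manifolds are compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Cheng used the Yamabe flow to prove that a complete locally conformally flat manifold of dimension $n\ge3$ with $\mathrm{Ric}\ge\varepsilon Rg>0$ is compact. We prove this theorem with two integrations by parts. The first, along a minimizing geodesic, shows that the developing map is injective. The second, against a cutoff function, shows that it is surjective. The first step also gives an elementary proof of the injectivity statement in the Schoen–Yau Liouville theorem.

## 1. Introduction

All manifolds are smooth, connected, without boundary, and of dimension $n\ge 3$. We write $R$ for the scalar curvature.

**Theorem** (Cheng [3]). *Let $(M^n,g)$ be complete and locally conformally flat, and suppose that*
$$\mathrm{Ric}\ge\varepsilon R\,g>0$$
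*for some constant $\varepsilon>0$. Then $M$ is compact.*

### Previous work

Gu [7] proved the theorem assuming bounded nonnegative sectional curvature, and Ma and Cheng [14] proved it assuming bounded curvature. Cheng [3] removed the curvature bound. His proof constructs a long-time Yamabe flow from local flows and shows that the pinching persists. It then uses Chow's Harnack inequality to produce an expanding soliton, which is excluded by [14]. I know of no other proof in the literature that covers all dimensions.

For $n=3$, conformal flatness is unnecessary. This was Hamilton's pinching conjecture, completed by Lee and Topping [10] after work of Chen–Zhu, Lott, and Deruelle–Schulze–Simon, all using Ricci flow. Deruelle, Lee, Schulze, Simon and Topping [6] extended that result to all dimensions under PIC1 pinching, which for $n\ge4$ is stronger than Ricci pinching. Deng and Ji [5] treat Ricci-pinched Kähler manifolds.

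Complete locally conformally flat manifolds with $\mathrm{Ric}\ge0$ were classified by Zhu [19] and Carron–Herzlich [1]. Their list includes nonflat conformal metrics on $\mathbb R^n$, so it does not by itself give the theorem. The asymptotics of those metrics have been studied using nonlinear potential theory; see S. Ma [15] and the references there.

The classification rests on Schoen and Yau's work [18] on injectivity of the developing map, which uses Green's functions. Injectivity under the sole curvature assumption $R\ge0$ was completed with minimal-hypersurface methods by Lesourd–Unger–Yau [11] and Chodosh–Li [4].

### What is new

The contribution is the proof, which has two independent steps.

1. If $R>0$, the developing map is injective, by the second variation of arc length (Lemma 1). The statement is known, but the proof appears to be new.
2. A complete Ricci-pinched metric that is globally conformal to a flat metric is itself flat, by Bishop's volume bound (Lemma 2).

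The argument solves no PDE and uses no flow, blow-up limit, positive mass theorem or classification theorem. Its only inputs are the textbook facts in Section 2.

Two ingredients have antecedents. A differential inequality along geodesics of the type (4) underlies Osgood and Stowe's generalization [17] of Nehari's univalence criterion. They combine it with a pointwise bound on the Schwarzian tensor, whereas we combine it with the minimizing property of the geodesic.

The identity behind (5) is a form of the $p$-Laplace equation of Liu, Ma, Qing and Zhong [12]. The point here is that pinching allows an exponent $p>n$, so the standard $p$-parabolicity argument applies on $(M,g)$ itself. For related uses of pinching, see Gursky–Viaclovsky [8] on conformal metrics and Ni [16] on convex hypersurfaces.

## 2. Standard facts

Fact (A) is due to Kuiper [9] and follows by monodromy from Liouville's classical theorem on local conformal maps. For (B) and (C) see [2], and for (D) see [13].

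**(A) Developing map.** A simply connected locally conformally flat manifold admits a conformal local diffeomorphism to the unit sphere $(S^n,g_S)\subset\mathbb R^{n+1}$. Also, for each $a\in S^n$, the metric $|z-a|^{-4}g_S$ on $S^n\setminus\{a\}$ is flat, by stereographic projection from $a$.

**(B) Second variation.** If $\gamma:[0,\ell]\to M$ is a unit-speed minimizing geodesic and $w$ is a smooth function on $[0,\ell]$ with $w(0)=w(\ell)=0$, then
$$\int_0^\ell \mathrm{Ric}(\gamma',\gamma')\,w^2\le (n-1)\int_0^\ell (w')^2 .$$

**(C) Bishop's inequality.** If $g$ is complete and $\mathrm{Ric}\ge0$, then $\operatorname{Vol}B_r\le\omega_nr^n$ for every ball $B_r$ of radius $r$. Here $\omega_n$ is the volume of the Euclidean unit ball.

**(D) Conformal change.** If $e^{2f}g$ is flat on an open set, then on that set
$$\mathrm{Ric}=(n-2)\big(\nabla^2f-df\otimes df\big)+\big(\Delta f+(n-2)|\nabla f|^2\big)g. \tag{1}$$
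Here and below, curvatures, derivatives and volumes are those of $g$, and $\Delta=\operatorname{div}\nabla$.

Put $J=R/(2(n-1))$. Taking the trace of (1) gives
$$J=\Delta f+\frac{n-2}{2}|\nabla f|^2, \tag{2}$$
and therefore
$$\mathrm{Ric}-Jg=(n-2)\Big(\nabla^2f-df\otimes df+\frac12|\nabla f|^2g\Big). \tag{3}$$

## 3. The proof

**Lemma 1.** *If $(M,g)$ is complete and $R>0$, then every conformal local diffeomorphism $\Phi:M\to S^n$ is injective.*

*Proof.* Suppose $\Phi$ takes the value $a$ at two distinct points. Join them by a unit-speed minimizing geodesic $\gamma:[0,\ell]\to M$. Since $\Phi^{-1}(a)$ is closed and discrete, we may shorten $\gamma$ so that $\Phi(\gamma(s))=a$ exactly when $s=0$ or $s=\ell$.

Write $\Phi^*g_S=\lambda^2g$ with $\lambda>0$. On $M\setminus\Phi^{-1}(a)$, define $f$ by $e^{f}=\lambda\,|\Phi-a|^{-2}$. Then $e^{2f}g$ is flat, by (A). Set
$$w=\big(\lambda^{-1/2}\,|\Phi-a|\big)\circ\gamma .$$
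The function $w$ is positive on $(0,\ell)$ and vanishes at both endpoints. It is also smooth up to the endpoints. Indeed, near $s=0$ we have $\Phi(\gamma(s))-a=sV(s)$ with $V$ smooth and $V(0)=d\Phi(\gamma'(0))\neq0$, so $|\Phi(\gamma(s))-a|=s|V(s)|$. The same argument applies at $s=\ell$.

On $(0,\ell)$, let $h=f\circ\gamma=-2\log w$. Since $\gamma$ is a unit-speed geodesic, $\nabla^2f(\gamma',\gamma')=h''$ and $|\nabla f|^2\ge(h')^2$. Hence (3) gives
$$\mathrm{Ric}(\gamma',\gamma')-J\ \ge\ (n-2)\Big(h''-\frac12(h')^2\Big)=-2(n-2)\frac{w''}{w}. \tag{4}$$
Multiply by $w^2$, integrate by parts, and apply (B):
$$0<\int_0^\ell Jw^2\le\int_0^\ell\mathrm{Ric}(\gamma',\gamma')\,w^2-2(n-2)\int_0^\ell(w')^2\le(3-n)\int_0^\ell(w')^2\le0 .$$
This is a contradiction. $\square$

**Lemma 2.** *Let $(M,g)$ be complete, with $\mathrm{Ric}\ge\varepsilon Rg\ge0$ for some constant $\varepsilon>0$. If $f\in C^\infty(M)$ and $e^{2f}g$ is flat, then $f$ is constant.*

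*Proof.* Fix $p>n$ so close to $n$ that $\frac{p-n}{p-2}\le2(n-1)\varepsilon$. The pinching then gives $(p-2)\mathrm{Ric}\ge(p-n)Jg$.

Where $\nabla f\ne0$, put $\nu=\nabla f/|\nabla f|$. By (1),
$$\mathrm{Ric}(\nu,\nu)=\Delta f+(n-2)\nabla^2f(\nu,\nu).$$
Together with (2), this yields
$$0\le\frac{(p-2)\mathrm{Ric}(\nu,\nu)-(p-n)J}{n-2}=\Delta f+(p-2)\nabla^2f(\nu,\nu)-\frac{p-n}{2}|\nabla f|^2 .$$
Multiplying by $|\nabla f|^{p-2}$, we obtain
$$\operatorname{div}\big(|\nabla f|^{p-2}\nabla f\big)\ \ge\ \frac{p-n}{2}\,|\nabla f|^p. \tag{5}$$
Since $p>2$, the vector field $|\nabla f|^{p-2}\nabla f$ is $C^1$, and both sides of (5) vanish where $\nabla f=0$. So (5) holds on all of $M$.

Fix $o\in M$, write $B_r=B(o,r)$, and let
$$\eta=\min\{1,\max\{0,\,2-d(o,\cdot)/r\}\}.$$
This Lipschitz function equals $1$ on $B_r$, vanishes outside $B_{2r}$, and satisfies $|\nabla\eta|\le1/r$ almost everywhere. Its support is compact by completeness. Multiply (5) by $\eta^p$, integrate by parts, and use Hölder's inequality:
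$$\frac{p-n}{2}\int_M\eta^p|\nabla f|^p\le p\int_M\eta^{p-1}|\nabla f|^{p-1}|\nabla\eta|\le p\Big(\int_M\eta^p|\nabla f|^p\Big)^{1-\frac1p}\Big(\int_M|\nabla\eta|^p\Big)^{\frac1p}.$$
By (C), it follows that
$$\int_{B_r}|\nabla f|^p\le\Big(\frac{2p}{p-n}\Big)^p\,\frac{\operatorname{Vol}B_{2r}}{r^p}\le C(n,p)\,r^{n-p}.$$
Since $p>n$, letting $r\to\infty$ gives $\nabla f\equiv0$. $\square$

**Proof of the Theorem.** The hypotheses pass to the universal cover, and $M$ is compact if its universal cover is. So we may assume that $M$ is simply connected. By (A) there is a conformal local diffeomorphism $\Phi:M\to S^n$, and by Lemma 1 it is injective.

Suppose $\Phi$ omits a point $a$. Then $\Phi^*(|z-a|^{-4}g_S)$ is a flat metric of the form $e^{2f}g$ on all of $M$. By Lemma 2, $f$ is constant. Thus $g$ is flat, which contradicts $R>0$.

So $\Phi$ is a bijective local diffeomorphism onto $S^n$, and $M$ is compact. $\blacksquare$

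## 4. The case $R\ge0$

This section is not needed for the Theorem. Part (i) below is the injectivity statement of the Schoen–Yau Liouville theorem [18, 11, 4]. Part (ii) contains the "compact or flat" form of the Theorem stated in [3, Remark 1.2].

**Corollary.** *Let $(M,g)$ be complete with $R\ge0$.*

*(i) Every conformal local diffeomorphism $\Phi:M\to S^n$ is injective.*

*(ii) If $g$ is locally conformally flat and $\mathrm{Ric}\ge\varepsilon Rg$ for some constant $\varepsilon>0$, then either $g$ is flat or the universal cover of $M$ is conformally diffeomorphic to $S^n$.*

*Proof.* (i) Let $L=-\frac{4(n-1)}{n-2}\Delta+R$. For $u>0$, the metric $u^{4/(n-2)}g$ has scalar curvature $u^{-(n+2)/(n-2)}Lu$. Write $\Phi^*g_S=v^{4/(n-2)}g$ with $v>0$. This metric has positive scalar curvature, so $Lv>0$, and hence $L(1+v)=R+Lv>0$.

Therefore $(1+v)^{4/(n-2)}g$ has positive scalar curvature. It is complete because it dominates $g$, and $\Phi$ is conformal with respect to it. Now apply Lemma 1 to this metric.

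(ii) By (i), the developing map of the universal cover is injective. If it is surjective, it is a conformal diffeomorphism onto $S^n$. If it omits a point, Lemma 2 shows as above that $g$ is flat. $\square$

## References

[1] G. Carron and M. Herzlich, *Conformally flat manifolds with nonnegative Ricci curvature*, Compos. Math. 142 (2006), 798–810.

[2] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[3] L. Cheng, *Yamabe flow and locally conformally flat manifolds with positive pinched Ricci curvature*, arXiv preprint, March 2023.

[4] O. Chodosh and C. Li, *Generalized soap bubbles and the topology of manifolds with positive scalar curvature*, Ann. of Math. 199 (2024).

[5] Y. Deng and R. Ji, *Complete Kähler manifolds with pinched Ricci curvature*, arXiv:2610.40419.

[6] A. Deruelle, M.-C. Lee, F. Schulze, M. Simon and P. M. Topping, *PIC1 pinched manifolds are flat or compact*, arXiv:2603.22086.

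[7] H.-L. Gu, *Manifolds with pointwise Ricci pinched curvature*, Acta Math. Sci. Ser. B 30 (2010).

[8] M. Gursky and J. Viaclovsky, *Convexity and singularities of curvature equations in conformal geometry*, arXiv:math/0504066.

[9] N. H. Kuiper, *On conformally-flat spaces in the large*, Ann. of Math. 50 (1949), 916–924.

[10] M.-C. Lee and P. M. Topping, *Three-manifolds with non-negatively pinched Ricci curvature*, arXiv:2204.00504.

[11] M. Lesourd, R. Unger and S.-T. Yau, *Positive scalar curvature on noncompact manifolds and the Liouville theorem*, Comm. Anal. Geom. 32 (2024).

[12] H. Liu, S. Ma, J. Qing and S. Zhong, *$p$-Laplace equations in conformal geometry*, arXiv:2308.02468.

[13] J. M. Lee, *Introduction to Riemannian Manifolds*, 2nd ed., Springer, 2018, Chapter 7.

[14] L. Ma and L. Cheng, *Yamabe flow and Myers type theorem on complete manifolds*, J. Geom. Anal. 24 (2014), 246–270.

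[15] S. Ma, *Cohn-Vossen theory for locally conformally flat manifolds*, arXiv:2606.13979.

[16] L. Ni, *Is a complete Riemannian manifold with positively pinched Ricci curvature compact*, arXiv:2510.10279.

[17] B. Osgood and D. Stowe, *A generalization of Nehari's univalence criterion*, Comment. Math. Helv. 65 (1990), 234–242.

[18] R. Schoen and S.-T. Yau, *Conformally flat manifolds, Kleinian groups and scalar curvature*, Invent. Math. 92 (1988), 47–71.

[19] S.-H. Zhu, *The classification of complete locally conformally flat manifolds of nonnegative Ricci curvature*, Pacific J. Math. 163 (1994), 189–199.
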